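\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tb}{\widetilde{\mathfrak{b}}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\qbinom}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Spec}{Spec}

\title{Horizontal Functions and the Finiteness of\\ Crystalline Cohomology of Higher Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

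\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Miyatani's finiteness theorem for crystalline cohomology of level $m$.
The horizontal functions form the structure sheaf of a proper scheme,
and the theorem follows from the finiteness of coherent cohomology on that scheme.
\end{abstract}

\section*{Introduction.}

\subsection{The finiteness theorem.}

Berthelot's divided powers of level $m$ \cite{B96} lead to a crystalline cohomology that is available over ramified bases.
Miyatani \cite[\S3.3]{M} proved that, for a smooth proper scheme $X$ over a noetherian base and
a locally free coefficient $E$ of finite rank, this cohomology is a perfect complex.
We prove the same statement, under the same hypotheses, as Theorem \ref{thm:main}.

The difficulty at level $m>0$ is that the two known substitutes for the de Rham complex each lack something.
The jet complex of Le Stum and Quir\'os \cite{LQ01} is global, but it need not be bounded.
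Miyatani's higher de Rham complex is bounded, but it depends on coordinates and computes a direct sum of copies of the cohomology.
The proof in \cite{M} uses both.
The second complex gives boundedness and, through cohomological descent, a base change theorem.
Base change permits a d\'evissage along the $m$-PD ideal, and the first complex settles the case where that ideal is zero.

We show that the local complex suffices.
Let $u$ be the projection from the $m$-crystalline topos to the Zariski topos of $X$.
The complex $Ru_*E$ is linear over the sheaf $u_*\sO$ of horizontal functions, which contains all $N$-th powers for a suitable $N$.
It follows that $Z=(X,u_*\sO)$ is a proper scheme over the base.
On a scheme, coherence and finite Tor-dimension are local properties that pass to direct summands.
They can therefore be read off from a complex that depends on coordinates and computes several copies of $Ru_*E$.
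It remains only to push forward from $Z$.
The jet complex, the base change theorem, cohomological descent and the d\'evissage all drop out.

In Section 1 we describe the few thickenings that we need.
Section 2 contains the local computation, and Section 3 constructs $Z$ and proves the theorem.

\subsection{Relation to earlier work.}

The local resolution of Section 2 is due to Miyatani \cite[\S2]{M}: up to signs, our Koszul complex is his linearized higher de Rham complex,
and it is exact for the same numerical reason.
We prove it afresh, defining the differentials on the site by a universal property.
This removes the differential graded algebras, the stratifications and the verifications of horizontality used in \cite{M}.
Lemma \ref{lem:polynomial} is a form of Berthelot's description of $m$-PD polynomial algebras \cite[1.5]{B96},
and Lemma \ref{lem:acyclic} is the usual acyclicity of a linearization (compare \cite[\S6]{BO} and \cite[\S4]{LQ01}); both are proved below.

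The use of $Z$ is modelled on two classical facts of level $0$.
In characteristic $p$, the de Rham complex is linear over the Frobenius twist of $X$, whose functions are the horizontal ones \cite[\S\S5, 7]{K}.
Over the truncated Witt ring of a perfect field, $u_*\sO$ is the sheaf of truncated Witt vectors of $\sO_X$, up to a Frobenius twist \cite[III.1]{IR}.
Our observation is that, at any level and over any noetherian base, one can work with $u_*\sO$ without identifying it.

For $m=0$, the theorem is Berthelot's \cite[VII 1.1.1]{B74}.
When $p$ vanishes on $X$, Frobenius descent relates level $m$ to level $0$; see \cite{B00} and \cite{Li1} for crystals, and \cite[\S4.2]{M} for cohomology.
We use neither Frobenius descent nor the case $m=0$.
Li \cite{Li2} has constructed $q$-analogues of both complexes mentioned above.

\subsection{Conventions.}
\label{ss:conventions}

The prime $p$ and the level $m\geq0$ are fixed.
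We are given a noetherian $m$-PD scheme $(S,\fa,\fb,\gamma)$ with $p^e\sO_S=0$ for some $e\geq1$,
a quasi-coherent $m$-PD sub-ideal $(\fa_0,\fb_0,\gamma_0)$ of $\fa$, and a smooth scheme $X$ over $S_0=V(\fa_0)$.
The morphism $X\to S$ is called $f$.
We put $\tb=\fb+p\sO_S$ and write $\widetilde\gamma$ for its PD structure.
As required for the definition of the site in \cite[\S1.2]{M}, $\widetilde\gamma$ extends to $\sO_X$.
Until Theorem \ref{thm:main}, we take $S=\Spec A$ affine.

We use freely the following facts on ordinary divided powers \cite[\S3]{BO}.
They extend to flat algebras.
Stability of an ideal under them, and their preservation by a ring homomorphism, can be tested on generators of the ideal.
For a PD ring $(B,H)$, the PD polynomial algebra $C=B\langle y_1,\dots,y_n\rangle$, with augmentation ideal $C_+$ and PD ideal $HC+C_+$,
is the universal PD algebra over $(B,H)$ with $n$ chosen elements in its PD ideal.

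\section{Thickenings of Higher Level.}

\subsection{The site.}

An \emph{$m$-PD structure} on an ideal $I$ of a $\bZ_{(p)}$-algebra is a PD ideal $(J,\delta)$, compatible with the divided powers of $p$,
such that $pI\subset J\subset I$ and $x^{p^m}\in J$ for all $x\in I$.
The last condition can be tested on generators of $I$, because $(x+y)^{p^m}\equiv x^{p^m}+y^{p^m}$ modulo $pI$ for $x,y\in I$.
For $x\in I$ and $k=p^mq+r$ with $0\leq r<p^m$, one writes $x^{\{k\}}=x^r\delta_q(x^{p^m})$.
For $x,y\in I$, the binomial formula \cite[1.3.6 (iii)]{B96} reads
\begin{equation}
\label{eq:binomial}
(x+y)^{\{k\}}=\sum_{j=0}^k\qbinom kj x^{\{k-j\}}y^{\{j\}},\qquad
\qbinom kj=\binom kj\frac{\lfloor j/p^m\rfloor!\,\lfloor (k-j)/p^m\rfloor!}{\lfloor k/p^m\rfloor!}\in\bZ_{(p)}.
\end{equation}

\begin{lemma}
\label{lem:power}
Put $N=p^{m+2e}$, and let $I$ be an ideal of an $A$-algebra that has an $m$-PD structure.
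If $x\equiv y$ modulo $I$, then $x^N=y^N$. In particular, $I$ is a nil ideal.
\end{lemma}

\begin{proof}
For $z=x-y$, we have $z^{p^{m+e}}=(p^e)!\,\delta_{p^e}(z^{p^m})=0$.
For $0<k<p^{m+e}$, the integer $\binom Nk=\frac Nk\binom{N-1}{k-1}$ is divisible by $p^e$.
Hence $(y+z)^N=y^N$.
\end{proof}

\begin{definition}[{\cite[\S4]{LQ97}, \cite[\S1.2]{M}}]
A \emph{thickening} is a closed $S$-immersion $U\hookrightarrow T$ of an open subscheme $U$ of $X$,
with a quasi-coherent $m$-PD structure $(J,\delta)$ on its ideal $I$,
such that $\delta$ and $\widetilde\gamma$ have a common extension to $J+\tb\sO_T$.
A morphism of thickenings is an $S$-morphism $T'\to T$ that induces an inclusion $U'\subset U$ and is a PD morphism for $J$ and $J'$.
With the Zariski coverings of $T$, thickenings form the \emph{$m$-crystalline site} of $X/S$.
Its structure sheaf $\sO=\sO^{(m)}_{X/S}$ is $T\mapsto\Gamma(T,\sO_T)$.
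\end{definition}

The usual definition also asks that $\tb\sO_T\cap I$ be stable under divided powers.
This is automatic here, since that ideal is the kernel of the PD morphism $\tb\sO_T\to\tb\sO_U$.

By Lemma \ref{lem:power}, $T$ and $U$ have the same underlying space, and we identify these spaces.
We write an affine thickening as $(B,I,J,\delta)$.
Every thickening is covered by affine ones, so sheaves and their morphisms may be defined on affine thickenings alone.
A sheaf $F$ induces a Zariski sheaf $F_T$ on each $T$.
The functors $F\mapsto F_T$ are exact, commute with tensor products, and together detect exactness.
An $\sO$-module $E$ is an \emph{$m$-crystal} if $h^*E_T\to E_{T'}$ is an isomorphism for every morphism $h\colon T'\to T$.
Locally free $\sO$-modules are $m$-crystals.

Let $u$ be the projection to the Zariski topos of $X$.
For an open $V\subset X$, the sheaf $u^*V$ is the subobject of the final sheaf given by the thickenings with $U\subset V$,
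and $(u_*F)(V)=\Gamma(u^*V,F)$.
The formation of $Ru_*$ is thus local on $X$.
By definition, $R{f^{(m)}_{X/S}}_*=Rf_*\circ Ru_*$.

\subsection{Polynomial algebras.}

For a ring $B$, put
\[
B\{\tau_1,\dots,\tau_n\}=B\langle y_1,\dots,y_n\rangle[\tau_1,\dots,\tau_n]\big/(\tau_1^{p^m}-y_1,\dots,\tau_n^{p^m}-y_n).
\]
This is a free $B$-module with basis $\tau^{\{K\}}=\prod_i\tau_i^{\{k_i\}}$ for $K=(k_i)\in\bN^n$,
where $\tau_i^{\{p^mq+r\}}=\tau_i^ry_i^{[q]}$ for $0\leq r<p^m$.

\begin{lemma}
\label{lem:polynomial}
Let $T=(B,I,J,\delta)$ be an affine thickening of $U$, and put $D=B\{\tau_1,\dots,\tau_n\}$.
Then $\Spec D$ is a thickening of $U$ over $T$.
For any thickening $T'$ over $T$ with ideal $I'$, pulling back the $\tau_i$ gives a bijection
from the morphisms $T'\to\Spec D$ over $T$ to $\Gamma(T',I')^n$.
\end{lemma}

\begin{proof}
The ring $D$ is free over $C=B\langle y_1,\dots,y_n\rangle$, so the divided powers of $C$ extend to $H=JD+\tb D+C_+D$. Put
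\[
I_D=ID+C_+D+(\tau_1,\dots,\tau_n),\qquad J_D=JD+C_+D+(p\tau_1,\dots,p\tau_n).
\]
Then $D/I_D=B/I$.
The divided powers of the displayed generators of $J_D$ lie in $J_D$, so $J_D$ is a PD sub-ideal of $H$.
It contains $pI_D$ and the $p^m$-th powers of the displayed generators of $I_D$.
Hence $\Spec D$ is a thickening.

For the bijection, we may take $T'=(B',I',J',\delta')$ affine. Let $x_1,\dots,x_n\in I'$.
Since $x_i^{p^m}\in J'$, there is a unique PD morphism $C\to B'$ over $B$ with $y_i\mapsto x_i^{p^m}$.
It extends uniquely to $D$ by $\tau_i\mapsto x_i$.
This extension sends $I_D$ into $I'$ and $J_D$ into $J'$, and it preserves divided powers because it does so on generators of $H$.
\end{proof}

\subsection{Local lifts.}
\label{ss:lifts}

In this subsection and in Section 2, we suppose that $X$ is affine and is given an \'etale morphism to $\bA^n_{S_0}$.
Every smooth $S_0$-scheme is covered by such open subschemes.
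The ideal $\fa_0$ is nilpotent by Lemma \ref{lem:power}.
Since \'etale schemes and their morphisms lift uniquely along nil-immersions \cite[18.1.2]{EGA},
$X$ lifts to an affine scheme $Y=\Spec R$ that is \'etale over $\bA^n_S$.
Let $t_1,\dots,t_n\in R$ be the coordinates, and $\bar t_i$ their restrictions to $X$.

\begin{lemma}
\label{lem:lift}
The scheme $Y$ is a thickening of $X$ in such a way that the following hold.

{\rm (i)} Morphisms from a thickening $U\hookrightarrow T$ to $Y$ correspond, by pulling back the $t_i$,
to families $a_1,\dots,a_n\in\Gamma(T,\sO_T)$ that lift $\bar t_1|_U,\dots,\bar t_n|_U$.
In particular, every affine thickening has a morphism to $Y$.

{\rm (ii)} If $T=\Spec B$ is an affine thickening of $U$, the product $T\times Y$ exists in the site and is an affine thickening of $U$.
For any lifts $a_i\in B$ as in {\rm (i)}, its ring is $B\{\tau_1,\dots,\tau_n\}$ with $\tau_i=t_i-a_i$.
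\end{lemma}

\begin{proof}
Let $\fc$ be the smallest PD sub-ideal of $\fb_0$ that contains $px$ and $x^{p^m}$ for all $x\in\fa_0$.
As $R$ is flat over $A$, the structure $\widetilde\gamma$ extends to $R$, and $\fc R$ is an $m$-PD structure on $\fa_0R$.
This makes $Y$ a thickening.

For any affine thickening $(B,I,J,\delta)$, we have $\fa_0B\subset I$.
The elements of $\fb_0$ that map into $J$ thus form a PD sub-ideal containing $\fc$.
Consequently every $A$-algebra map $R\to B$ sends $\fc R$ into $J$ and preserves divided powers.
The morphisms $T\to Y$ in the site are therefore just the $S$-morphisms that extend $U\hookrightarrow Y$.
Since $Y$ is \'etale over $\bA^n_S$, this proves (i).

For $T'$ over $T$, the lifts of $\bar t_i$ to $T'$ are the sections $a_i+x_i$ with $x_i\in\Gamma(T',I')$.
Hence (ii) follows from (i) and Lemma \ref{lem:polynomial}.
\end{proof}

\section{A Koszul Resolution --- Local Results.}

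\subsection{Linearization.}

For an $\sO$-module $F$, let $L(F)$ be the $\sO$-module $T\mapsto F(T\times Y)$.
In other words, $L=j_*j^*$, where $j$ is the localization morphism at the object $Y$.
We put $\sL=L(\sO)$.

\begin{lemma}
\label{lem:acyclic}
For an $m$-crystal $E$, we have $u_*(E\otimes\sL)=E_Y$ as $u_*\sO$-modules, and $R^iu_*(E\otimes\sL)=0$ for $i>0$.
\end{lemma}

\begin{proof}
For affine $T$, we have $L(F)_T=\pi_*F_{T\times Y}$, where the projection $\pi\colon T\times Y\to T$ is a homeomorphism by Lemma \ref{lem:lift} (ii).
It follows that $L$ is exact.
It also follows that the natural map $E\otimes\sL\to L(E)$ is an isomorphism, because on $T$ it is the map $\pi^*E_T\to E_{T\times Y}$.

The functor $L$ preserves injective modules, since $j^*$ and $j_*$ have exact left adjoints.
Moreover, $u_*L(F)=F_Y$ as $u_*\sO$-modules, since $u^*V\times Y$ is represented by $Y|_V$ for every open $V\subset X$.
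Thus, for an injective resolution $E\to F^\bullet$, the complex $Ru_*L(E)$ is $u_*L(F^\bullet)=F^\bullet_Y$, which is a resolution of $E_Y$.
\end{proof}

\subsection{The Koszul complex.}

We first define $\sO$-linear endomorphisms $\partial_1,\dots,\partial_n$ of $\sL$.
Let $T=\Spec B$ be an affine thickening, and let $P=\sL(T)$ be the ring of $T\times Y$.
In the thickening $P\{\epsilon_1,\dots,\epsilon_n\}$, the element $t_i+\epsilon_i$ lifts $\bar t_i$.
By Lemma \ref{lem:lift}, there is a unique morphism of thickenings over $T$ whose map on rings is of the form
\[
\theta\colon P\to P\{\epsilon_1,\dots,\epsilon_n\},\qquad\theta(t_i)=t_i+\epsilon_i.
\]
Let $\partial_i(s)$ be the coefficient of the basis element $\epsilon_i^{\{p^m\}}$ in $\theta(s)$.
The map $\partial_i$ is $B$-linear, and it is functorial in $T$ by the uniqueness of $\theta$.

To compute it, choose lifts $a_i\in B$ and write $P=B\{\tau_1\}\otimes_B\dots\otimes_BB\{\tau_n\}$ with $\tau_i=t_i-a_i$.
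Then $\theta(\tau_i)=\tau_i+\epsilon_i$.
By \eqref{eq:binomial}, $\partial_i$ acts only on the $i$-th factor, where
\begin{equation}
\label{eq:partial}
\partial_i\big(\tau_i^{\{k\}}\big)=
\begin{cases}
0&\text{if }k<p^m,\\[2pt]
\qbinom{k}{p^m}\tau_i^{\{k-p^m\}}&\text{if }k\geq p^m.
\end{cases}
\end{equation}
In particular, the $\partial_i$ commute.
Let $\sK^\bullet$ be their Koszul complex, with $\sK^r=\sL^{\oplus\binom nr}$ for $0\leq r\leq n$.

\begin{proposition}
\label{prop:koszul}
The global sections $t_1^{k_1}\cdots t_n^{k_n}$ of $\sL$, for $0\leq k_i<p^m$, define a morphism of complexes
$\sO^{\oplus p^{mn}}\to\sK^\bullet$.
On each affine thickening $T$, it is an $\sO_T$-linear homotopy equivalence.
\end{proposition}

\begin{proof}
For $k\geq p^m$, put $q=\lfloor k/p^m\rfloor$. Then
\[
\qbinom{k}{p^m}=\frac{k(k-1)\cdots(k-p^m+1)}{q\cdot(p^m)!}
\]
is a unit of $\bZ_{(p)}$.
Indeed, the factors of the numerator represent each class modulo $p^m$ once.
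One of them is $qp^m$, and the others have the same $p$-adic valuations as $1,\dots,p^m-1$ in some order.

By \eqref{eq:partial}, the two-term complex $\partial_i\colon B\{\tau_i\}\to B\{\tau_i\}$ is therefore the direct sum of a contractible complex and of the module
\[
\bigoplus_{k<p^m}B\,(t_i-a_i)^k=\bigoplus_{k<p^m}B\,t_i^k
\]
in degree $0$.
The complex $\sK^\bullet(T)$ is the tensor product of these $n$ complexes over $B$.
As $\sL_T$ is quasi-coherent, the proposition follows.
\end{proof}

\begin{corollary}
\label{cor:local}
Let $E$ be an $m$-crystal. In the derived category of $u_*\sO$-modules, $(Ru_*E)^{\oplus p^{mn}}$ is isomorphic to a complex
\[
E_Y\to E_Y^{\oplus n}\to\dots\to E_Y^{\oplus\binom nr}\to\dots\to E_Y
\]
placed in degrees $0,\dots,n$.
\end{corollary}

\begin{proof}
Homotopy equivalences are preserved by tensoring with $E_T$, so $E\otimes\sK^\bullet$ is a resolution of $E^{\oplus p^{mn}}$ by $\sO$-modules.
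Apply $u_*$ and use Lemma \ref{lem:acyclic}.
\end{proof}

\section{Proof of Finiteness.}

\subsection{The scheme of horizontal functions.}

We now drop the assumption that $X$ is affine with coordinates.
Let $Z$ be the topological space of $X$, equipped with the sheaf of $A$-algebras $\sO_Z=u_*\sO$.

\begin{proposition}
\label{prop:scheme}
{\rm (i)} $Z$ is a scheme, locally of finite type over $S$.
If an open $U\subset X$ has a lift $Y$ as in Subsection \ref{ss:lifts}, then $\sO_Z|_U\to\sO_Y$ defines a finite morphism $Y\to Z|_U$.

{\rm (ii)} If $X$ is proper over $S_0$, then $Z$ is proper over $S$.
\end{proposition}

\begin{proof}
(i) We may assume that $X=U$. Write $Y=\Spec R$ and $Y\times Y=\Spec Q$, the product being taken in the site, with projections $p_1$ and $p_2$.
By Lemma \ref{lem:lift} (i), $Y$ covers the final object of the topos. Hence
\begin{equation}
\label{eq:equalizer}
\sO_Z=\ker\big(p_1^*-p_2^*\colon\sO_Y\to\sO_{Y\times Y}\big)
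\end{equation}
as sheaves on the space $X$.
Let $R'\subset R$ be the $A$-subalgebra on which $p_1^*$ and $p_2^*$ agree.
These two maps are congruent modulo the ideal of $X$ in $Y\times Y$, so Lemma \ref{lem:power} gives
\[
x^N\in R'\qquad\text{for all }x\in R.
\]
Since $R$ is a finitely generated $A$-algebra, it is finite over $R'$.
By the Artin--Tate lemma \cite[7.8]{AM}, a subalgebra over which a finitely generated algebra over a noetherian ring is finite is itself finitely generated.
Thus $R'$ is of finite type over $A$.

The map $Y\to\Spec R'$ is closed and surjective.
It is also injective, because a prime $\mathfrak p$ of $R$ equals $\{x\in R\mid x^N\in\mathfrak p\cap R'\}$.
So it is a homeomorphism.
Under it, the map in \eqref{eq:equalizer} is the map of quasi-coherent sheaves on $\Spec R'$ associated with the $R'$-linear map $p_1^*-p_2^*\colon R\to Q$.
The kernel of the latter is $R'$, and therefore $Z=\Spec R'$.

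(ii) Evaluation on the trivial thickening $X\hookrightarrow X$ gives a map $\sO_Z\to\sO_X$, which is locally $R'\to R/\fa_0R$.
It defines a finite surjective $S$-morphism $\rho\colon X\to Z$.
As $X$ is proper over $S$, it follows that $Z$ is of finite type and universally closed over $S$.
Finally, the diagonal of $Z$ is the image of the diagonal of $X$ under the finite morphism $\rho\times\rho$, so it is closed.
\end{proof}

\subsection{The theorem.}

We need one result on coherent sheaves \cite[Tag 08EV]{St}.
Let $g\colon Z\to S$ be a proper morphism of noetherian schemes,
and let $M$ be a complex of $\sO_Z$-modules with bounded coherent cohomology and of finite Tor-dimension over $g^{-1}\sO_S$.
Then $Rg_*M$ is perfect.
(It has bounded coherent cohomology by Grothendieck's coherence theorem, and finite Tor-dimension by the projection formula.)

\begin{theorem}
\label{thm:main}
With the notation of Subsection \ref{ss:conventions}, let $S$ be noetherian, not necessarily affine, and let $X$ be smooth and proper over $S_0$.
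For every locally free $\sO^{(m)}_{X/S}$-module $E$ of finite rank, the complex of $\sO_S$-modules $R{f^{(m)}_{X/S}}_*E$ is perfect.
\end{theorem}

\begin{proof}
The statement is local on $S$, so we may take $S$ affine.
By Proposition \ref{prop:scheme}, $g\colon Z\to S$ is a proper morphism of schemes, and it agrees with $f$ on underlying spaces.
Regard $M=Ru_*E$ as a complex of $\sO_Z$-modules. Then $R{f^{(m)}_{X/S}}_*E=Rg_*M$.

Cover $X$ by finitely many open subsets $U$ having a lift $Y$ as in Subsection \ref{ss:lifts}.
The sheaf $E_Y$ is locally free of finite rank on $Y$, and $Y$ is finite over $Z|_U$ and flat over $S$.
Hence $E_Y$ is a coherent $\sO_Z|_U$-module that is flat over $S$.
By Corollary \ref{cor:local}, $M|_U$ is a direct summand, in the derived category, of a bounded complex of such modules.
Therefore $M$ has bounded coherent cohomology and finite Tor-dimension over $g^{-1}\sO_S$, and $Rg_*M$ is perfect.
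\end{proof}

\begin{remark}
The proof applies to any $m$-crystal $E$ whose values $E_Y$ on the local lifts are coherent and flat over $S$.
If they are only coherent, it still shows that $R{f^{(m)}_{X/S}}_*E$ has bounded coherent cohomology.
\end{remark}

\end{document}
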